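\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}
\numberwithin{equation}{section}

\title{Boundary measures for subordinate spectral Laplacian\\ with an arbitrary continuous absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

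\begin{document}
\maketitle

\begin{abstract}
We study the equation $\phi(-\Delta|_D)u+g(u)=0$ in a bounded $C^{1,1}$ domain with a measure as the boundary datum. The absorption $g\ge0$ is only assumed to be continuous and to vanish at zero. We give an explicit integral test which is always necessary for solvability. It is also sufficient for integrable and, more generally, rectifiable data, for subcritical $g$, and for $g$ dominated by its logarithmic primitive. A counterexample shows that it is not sufficient in general.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35J61, 35R11; Secondary 35R06, 31B25, 60J35

\smallskip\noindent{\bf Keywords and phrases}: non-local operators, non-monotone absorption, good measures, Pohozaev identity

\section{Introduction}
Let $D\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain and let $\phi$ be a complete Bernstein function with weak scaling at infinity. We ask for which finite non-negative measures $\zeta$ on $\partial D$ the problem
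\begin{equation}\label{main}
\begin{array}{rcll}
\phi(-\Delta|_D)u&=&-g(u)&\quad\text{in }D,\\
\frac{u}{P\sigma}&=&\zeta&\quad\text{on }\partial D,
\end{array}
\end{equation}
has a non-negative solution. Such measures are called \emph{good}. Here $P$ is the Poisson operator of $\phi(-\Delta|_D)$ and $\sigma$ is the surface measure. Throughout the article our only assumption on the absorption is the following.

\medskip\noindent\textbf{(G).} $g:[0,\infty)\to[0,\infty)$ is continuous and $g(0)=0$.\medskip

Abatangelo and Dupaigne \cite{AD} solved \eqref{main} for the spectral fractional Laplacian and continuous data. Bio\v ci\'c \cite[Theorem 5.10]{Bio} proved that $\zeta$ is good if $g\le\Lambda$ for a non-decreasing $\Lambda$ with $\Lambda(P\zeta)\in L^1(D,\delta\,dx)$, where $\delta$ is the distance to $\partial D$. That theorem also allows a weight depending on $x$, and Bio\v ci\'c and Wagner \cite{BW} extended it to further operators, again with a monotone majorant. For non-decreasing absorption, Bogdan and Hansen \cite{BH} characterized solvability in balayage spaces by means of thin sets. For the Laplacian, the subcritical integral conditions go back to \cite{BB,GV}, the capacitary theory is presented in \cite{MV}, and the approximation of good measures by admissible ones is studied in \cite{AM}. Klimsiak \cite{Kl} described the structure of good interior measures under a sign condition alone.

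Monotone envelopes lose much information about an oscillating $g$. The function $t^p\sin^2t$ has no non-trivial non-decreasing minorant, while thin spikes can make every non-decreasing majorant too large. We show that the relevant quantities are integrals of $g$. Put
\[
F(t)=\int_0^tg(r)\,dr,\qquad g^\sharp(t)=\int_1^{t\vee1}g(r)\frac{dr}r,
\]
\begin{equation}\label{rho}
\rho_\zeta(z,t)=\sup\big\{r>0:\ \zeta(B(z,r))\ge t\,r^{d+1}\phi(r^{-2})\big\},\qquad z\in\partial D,
\end{equation}
with $\sup\emptyset=0$ and $1/\phi(\infty)=0$. Consider the following test, which is in the spirit of Wolff potentials \cite{HW}:
\begin{equation}\tag{W}\label{W}
W_\zeta(z):=\int_1^\infty\frac{g(t)}{t^2\,\phi(\rho_\zeta(z,t)^{-2})}\,dt<\infty\qquad\text{for $\zeta$-a.e. }z.
\end{equation}
It holds exactly when $\zeta$ is an increasing limit of measures which satisfy the hypothesis of \cite{Bio} with $g^\sharp$ in place of $\Lambda$, see Corollary \ref{c:W}.

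The central results are in Section \ref{s:main}. Theorem \ref{t:nec} says that \emph{every good measure satisfies \eqref{W}}. By Theorem \ref{t:suf} the converse holds for all $\zeta$ if $g(t)\le C(1+g^\sharp(Ct))$, which covers non-decreasing $g$ as well as $t^p\sin^2t$. By Theorem \ref{t:exact} the converse holds for \emph{every} $g$ if $\zeta$ is rectifiable. To describe what this gives, for $\ell\in\{0,\dots,d-1\}$ consider the condition
\begin{equation}\tag{I$_\ell$}\label{I}
\int_0^1g\Big(\frac{r^{\ell-d-1}}{\phi(r^{-2})}\Big)\,r^{d-\ell}\,dr<\infty .
\end{equation}
Under (G) alone we prove the following.
\begin{itemize}[itemsep=1pt]
\item A non-zero measure with a density on a compact $\ell$-dimensional $C^1$ submanifold of $\partial D$ is good if and only if \eqref{I} holds.
\item If (I$_{d-1}$) holds, all non-negative data in $L^1(\partial D)$ are good. If it fails, only $\zeta=0$ is good.
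\item All finite non-negative measures are good if and only if (I$_0$) holds.
\end{itemize}
These results suggest that \eqref{W} should characterize good measures for all $g$ and all $\zeta$. Theorem \ref{t:counter} shows that this is false, already for the spectral fractional Laplacian in the plane. For arbitrary pairs $(g,\zeta)$ we therefore have the necessary condition \eqref{W} and a stronger sufficient condition, Theorem \ref{t:suf}(b). We do not claim that the latter is optimal.

The main tool is a local Pohozaev inequality, which compares the absorbed mass $\int g(u)$ with the increments of $F(u)$. It is combined with a density estimate for energy minimizers. Both ideas come from the theory of one-phase free boundary problems, see \cite{CRS,PSS}. We also use a Hardy--Stein argument as in \cite{BDL}. The comparison degenerates at the critical points of $P\zeta$, and this is the source of the counterexample.

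Section \ref{s:prelim} collects linear estimates. Section \ref{s:poisson} deals with level sets and critical points of Poisson integrals, and Section \ref{s:min} with minimizing solutions. Two lemmas on kernels are proved in the Appendix.

\paragraph{Notation.} Balls are closed, and $aB$ is the ball concentric with $B$ with $a$ times its radius. Measures are finite and non-negative unless we say otherwise, and $\|\zeta\|$ is the total mass. For a function $\mu$ we write $\mu(E)=\int_E\mu\,dx$. The class of locally bounded functions in $L^1(D,\delta\,dx)$ is denoted by $\LL$. We fix $r_0>0$ so small that $\delta$ is $C^{1,1}$ on $\{\delta\le r_0\}$ and $(z,r)\mapsto z_r:=z+r\nn(z)$ maps $\partial D\times(0,r_0]$ onto this set in a bi-Lipschitz way, with $\delta(z_r)=r$. Here $\nn$ is the inner normal. The symbols $\lesssim$, $\asymp$ have their usual meaning. Their constants may depend on fixed data, but never on a point, a scale or an approximation index.

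\section{Preliminaries}\label{s:prelim}
\subsection{Assumptions}
As in \cite{Bio}, we assume the following.

\medskip\noindent\textbf{(WSC).} $\phi$ is a complete Bernstein function, and there are $0<\alpha_1\le\alpha_2<1$ such that $\lambda^{\alpha_1}\lesssim\phi(\lambda t)/\phi(t)\lesssim\lambda^{\alpha_2}$ for $\lambda,t\ge1$.\medskip

We write $L=\phi(-\Delta|_D)$ and
\[
\Phi(r)=\phi(r^{-2}),\qquad \psi(r)=r^{d+1}\Phi(r),\qquad\gamma=\frac{\alpha_1}{d+1}.
\]
The function $\Phi$ decreases and $r^2\Phi(r)$ increases. Let $\mm$ be the L\'evy density and $\uu$ the potential density of the subordinator. The latter is completely monotone \cite{SSV}, and $\uu(r^2)\asymp1/(r^2\Phi(r))$ for bounded $r$. For $1\le m\le d$ put
\[
k_m(r)=\int_0^\infty(4\pi t)^{-m/2}e^{-r^2/4t}\,\uu(t)\frac{dt}t,\qquad k=k_d .
\]
Then $r^mk_m(r)$ decreases, and $k_m(r)\asymp r^{-m-2}/\Phi(r)$ for bounded $r$.

\subsection{Green function and Poisson kernel}
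Let $p_D$ be the Dirichlet heat kernel. The Green function and the jumping kernel of $L$ are $G=\int_0^\infty p_D\,\uu\,dt$ and $J=\int_0^\infty p_D\,\mm\,dt$. We use the following facts from \cite[Section 2]{Bio}. With $R=|x-y|$,
\begin{equation}\label{kern}
\begin{gathered}
G(x,y)\asymp\Big(\frac{\delta(x)\delta(y)}{R^2}\wedge1\Big)\frac1{R^d\Phi(R)},\qquad
J(x,y)\asymp\Big(\frac{\delta(x)\delta(y)}{R^2}\wedge1\Big)\frac{\Phi(R)}{R^d},\\
P(x,z)\asymp\delta(x)k(|x-z|).
\end{gathered}
\end{equation}
In particular $\int_{B(x,r)}G(x,y)dy\lesssim1/\Phi(r)$, and $P\zeta(y)\asymp P\zeta(x)$ if $|x-y|\le\delta(x)/2$. The quotient $G(x,y)/\delta(y)$ extends continuously by $P(x,y)$ to $y\in\partial D$; this is the proof of \cite[Proposition 2.19]{Bio}, as $p_D$ is $C^1$ up to the boundary. Further, $G\delta\asymp\delta$ and $\int\delta\,P\zeta\lesssim\|\zeta\|$. For $\mu\in\LL$ the function $u=P\zeta-G\mu$ is continuous and
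\begin{equation}\label{distr}
\int uL\varphi=-\int\mu\varphi,\qquad\varphi\in C_c^\infty(D).
\end{equation}
By \cite[Section 5]{Bio}, a non-negative weak solution of \eqref{main} is, up to a null set, the same as a continuous $u\ge0$ with
\[
u=P\zeta-Gg(u),\qquad g(u)\in\LL .
\]

We need two comparison facts. Let $0\le f,\mu\in\LL$. The function $P\zeta$ is excessive, being an increasing limit of potentials \cite[proof of Theorem 5.10]{Bio}. So the complete maximum principle \cite{BlH} gives
\begin{equation}\label{cmp}
Gf\le G\mu+P\zeta\ \text{ on }\{f>0\}\quad\Longrightarrow\quad Gf\le G\mu+P\zeta\ \text{ in }D.
\end{equation}
Next, for a signed measure $\beta$ on $\partial D$,
\begin{equation}\label{riesz}
P\beta\le G\mu\quad\Longrightarrow\quad\beta\le0.
\end{equation}
Indeed, the Green operator of $\lambda/\phi(\lambda)$ maps $P\beta$ and $G\mu$ to the classical Poisson and Green integrals \cite[Lemma 2.1, Proposition 2.19]{Bio}, for which \eqref{riesz} is well known.

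The next two lemmas are proved in the Appendix.

\begin{lem}\label{l:der}
\begin{enumerate}
\item For $K\in\{G,J\}$ and $0\le i,j\le2$,
\[
|\nabla_x^i\nabla_y^jK(x,y)|\lesssim\frac{K(x,y)}{(\delta(x)\wedge|x-y|)^i(\delta(y)\wedge|x-y|)^j},\qquad|\nabla_x^iP(x,z)|\lesssim\frac{P(x,z)}{\delta(x)^i}.
\]
\item If $0<|x-y|\le\delta(x)/2$, then $|(\nabla_x+\nabla_y)G(x,y)|\lesssim1/\psi(\delta(x))$.
\item If $q\in\mathcal D(\Delta|_D)$ is bounded and smooth in $D$, and $r\le\delta(y)/2$, then
$|Lq(y)|\lesssim\Phi(r)\big(\|q\|_\infty+r^2\sup_{B(y,r)}|\nabla^2q|\big)$.
\end{enumerate}
The same upper bounds in (a) and (b) hold for the derivatives of $G_\varepsilon=\int_\varepsilon^\infty p_D\,\uu\,dt$, uniformly in $\varepsilon$.
\end{lem}

\begin{lem}\label{l:asym}
There is $c>0$ such that $\kappa_m(r):=-rk_m'(r)/k_m(r)\ge m+c$ for small $r$, and $|k_m^{(j)}(r)|\lesssim r^{-j}k_m(r)$ for bounded $r$ and $j=1,2$. Uniformly as $|x-z|\to0$,
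\[
P(x,z)=(1+o(1))\,\delta(x)k(|x-z|),\qquad\delta(x)\nabla_xP(x,z)=P(x,z)\big(\vv(x,z)+o(1)\big),
\]
where $\vv(x,z)=\nabla\delta(x)+\delta(x)\nabla_x\log k(|x-z|)$.
\end{lem}

\subsection{Local estimates of potentials}
For $x\in D$ let $B_x=B(x,\delta(x)/16)$. Let $\eta_x$ be a rescaled fixed smooth cut-off with $\1_{2B_x}\le\eta_x\le\1_{3B_x}$. Put
\[
\A(x,y)=\frac1{\delta(x)^d}\wedge\frac{J(x,y)}{\Phi(\delta(x))},\qquad\A f(x)=\int_D\A(x,y)f(y)\,dy .
\]
By \eqref{kern}, $\A(x,y)\asymp\delta(x)^{-d}$ on $4B_x$ and $\A(x,y)\asymp J(x,y)/\Phi(\delta(x))$ off $4B_x$. Also $\A(x',y)\asymp\A(x,y)$ if $|x'-x|\le\delta(x)/2$. For $h=P\zeta$ we have
\begin{equation}\label{Ah}
\A h\asymp h.
\end{equation}
To see this, use $\int hL\eta_x=0$. On $4B_x$ we have $|L\eta_x|\lesssim\Phi(\delta(x))$, and off $4B_x$ we have $-L\eta_x=\int J(\cdot,\xi)\eta_x(\xi)d\xi\asymp\delta(x)^dJ(x,\cdot)$. So the part of $\A h(x)$ coming from outside $4B_x$ is bounded by a multiple of the part coming from $4B_x$, which is comparable to $h(x)$.

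\begin{lem}\label{l:local}
Let $u=P\zeta-G\mu$, with $\zeta$ signed and $\mu\in\LL$, and let $w_x=u+G(\eta_x\mu)$. Then
\[
\sup_{B_x}\big(|w_x|+\delta(x)|\nabla w_x|\big)\lesssim\A|u|(x).
\]
\end{lem}
\begin{proof}
Write $r=\delta(x)$ and drop the index $x$. By Lemma \ref{l:der}(a), $w$ is $C^2$ near $B$. Let $\varphi_0$ be a test function supported in $B$, and let $\varphi=\varphi_0$ or $\varphi=r\partial_i\varphi_0$. Since $\Delta^nG\varphi=G\Delta^n\varphi$ for all $n$, we have $\eta G\varphi\in C_c^\infty(D)$. By \eqref{distr},
\[
\int w\varphi=\int u\,\Theta,\qquad\Theta=\varphi-L(\eta G\varphi)=L\big((1-\eta)G\varphi\big).
\]
It suffices to show that $|\Theta|\lesssim\|\varphi_0\|_1\A(x,\cdot)$.

For $q=(1-\eta)G\varphi$, Lemma \ref{l:der}(a) gives $\|q\|_\infty+r^2\sup_{5B}|\nabla^2q|\lesssim\|\varphi_0\|_1r^{-d}/\Phi(r)$. So the bound on $4B$ follows from Lemma \ref{l:der}(c). For $y\notin4B$ we have $\Theta(y)=\int\varphi\,Gf$ with $f=\eta J(y,\cdot)$, and $|f|+r|\nabla f|\lesssim J(x,y)$. On $B$,
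\[
\nabla Gf=G\nabla f+\int(\nabla_1+\nabla_2)G(\cdot,\xi)f(\xi)\,d\xi,
\]
where $\nabla_1,\nabla_2$ act on the two variables of $G$. Hence $|Gf|+r|\nabla Gf|\lesssim J(x,y)/\Phi(r)$ on $B$ by Lemma \ref{l:der}(b), which completes the proof.
\end{proof}

Consequently there are constants $C_0,C_1$ such that, whenever $u=P\zeta-G\mu\ge0$ with $\zeta,\mu\ge0$,
\begin{equation}\label{T}
\max\Big\{\sup_{B_x}w_x,\ \sup_{B(x,\delta(x)/2)}u\Big\}\le T(x):=C_0\A u(x)\le C_1P\zeta(x).
\end{equation}

The next lemma says that $u$ is almost proportional to a given harmonic majorant at most points. Its proof is a version of the conditional Hardy--Stein identity of \cite{BDL}.

\begin{lem}\label{l:HS}
Let $h=P\zeta_0\neq0$, $\zeta\le\zeta_0$, $0\le\mu\in\LL$ and $u=P\zeta-G\mu\ge0$. Put $\bar\tau=\A u/\A h$ and, for $\vartheta>0$,
\[
E_\vartheta=\big\{x:\ \A|u-\bar\tau(x)h|(x)>\vartheta\A u(x)\big\}.
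\]
Then $\int_{E_\vartheta}\bar\tau^{1+\gamma}\,h\,\delta\,\Phi(\delta)\,dx\lesssim\vartheta^{-2}\|\zeta\|$.
\end{lem}
\begin{proof}
Let $\tau=u/h\in[0,1]$, $U=h\tau^{1+\gamma}$, and
\[
\mathcal B(a,b)=b^{1+\gamma}-a^{1+\gamma}-(1+\gamma)a^\gamma(b-a)\gtrsim(a-b)^2(a+b)^{\gamma-1}.
\]
Let $Q_t=e^{-tL}$ have the density $q_t$. Since $h$, $G\mu$ and $P\zeta$ are excessive,
\begin{align*}
\int q_t(\cdot,y)h(y)\mathcal B(\tau(\cdot),\tau(y))\,dy&=Q_tU+\gamma\tau^{1+\gamma}Q_th-(1+\gamma)\tau^\gamma Q_tu\\
&\le Q_tU-U+(1+\gamma)\tau^\gamma(u-Q_tu)\\
&\le Q_tU-U+2(P\zeta-Q_tP\zeta).
\end{align*}
Integrate this against the first eigenfunction $\varphi_1\asymp\delta$. The right-hand side gives at most $Ct\|\zeta\|$. The law of the subordinator at time $t$, divided by $t$, converges vaguely on $(0,\infty)$ to the L\'evy measure. Hence $\liminf_{t\to0}q_t/t\ge J$, and by Fatou's lemma
\begin{equation}\label{HS}
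\iint\delta(x)\Phi(\delta(x))\A(x,y)h(y)\mathcal B(\tau(x),\tau(y))\,dy\,dx\lesssim\|\zeta\|.
\end{equation}
Fix $x\in E_\vartheta$. The probability measure $\pi=\A(x,y)h(y)dy/\A h(x)$ gives $\tau$ the mean $\bar\tau=\bar\tau(x)$, and $\int|\tau-\bar\tau|d\pi>\vartheta\bar\tau$. For every $a\ge0$ we have $\int\mathcal B(a,\tau)d\pi=\int\mathcal B(\bar\tau,\tau)d\pi+\mathcal B(a,\bar\tau)$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\vartheta^2\bar\tau^2\lesssim\int\mathcal B(\bar\tau,\tau)d\pi\int(\tau+\bar\tau)^{1-\gamma}d\pi\lesssim\bar\tau^{1-\gamma}\int\mathcal B(\tau(x),\tau)d\pi .
\]
Insert this in \eqref{HS} and use \eqref{Ah}.
\end{proof}

\section{Boundary behaviour of Poisson integrals}\label{s:poisson}
In this section $h=P\zeta$.

\subsection{Level sets}
Call a ball $B(z,r)$, $z\in\partial D$, \emph{$t$-heavy} if $\zeta(B(z,r))\ge t\psi(r)$. If $\rho_\zeta(z,t)>0$, it is the largest radius of a $t$-heavy ball centred at $z$. It increases with $\zeta$ and tends to zero as $t\to\infty$, uniformly in $z$. Let $\bar x$ be a boundary point nearest to $x$. Since $k(r)\psi(r)\asymp1/r$, summing \eqref{kern} over dyadic annuli gives
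\begin{equation}\label{hb}
h(x)\lesssim\sup_{r\ge\delta(x)}\frac{\zeta(B(\bar x,r))}{\psi(r)},\qquad h\gtrsim\frac{\zeta(B(z,r))}{\psi(r)}\ \text{ on }B(z_r,r/2),\quad r\le r_0.
\end{equation}

\begin{lem}\label{l:level}
Let $\theta\in\{0,\frac12\}$ and $A>0$. For all large $t$,
\[
\int_{\{Ah>t\}}\delta\,\Phi(\delta)^\theta dx\asymp\frac1t\int\Phi(\rho_\zeta(z,t))^{\theta-1}\zeta(dz).
\]
Moreover, for a Borel set $K\subset\partial D$ there are $z_i\in K$ such that, with $r_i=\rho_\zeta(z_i,t)>0$, the balls $B(z_i,2r_i)$ are disjoint and
\begin{equation}\label{vit}
\frac1t\int_K\Phi(\rho_\zeta(z,t))^{\theta-1}\zeta(dz)\lesssim\sum_ir_i^{d+1}\Phi(r_i)^\theta .
\end{equation}
\end{lem}
\begin{proof}
By Vitali's lemma we can choose the $z_i$ so that each $z\in K$ with $\rho_\zeta(z,t)>0$ lies in some $B(z_i,6r_i)$ with $\rho_\zeta(z,t)\le2r_i$. The ball $B(z_i,6r_i)$ is not $t$-heavy, so its mass is at most $Ct\psi(r_i)$. This gives \eqref{vit}.

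Let $V(t)=\int_{\{h>t\}}\delta\Phi(\delta)^\theta$ and $S(t)=t^{-1}\int\Phi(\rho_\zeta(z,t))^{\theta-1}d\zeta$. Let $N(t)$ be the supremum of $\sum r_i^{d+1}\Phi(r_i)^\theta$ over families of $t$-heavy balls $B(z_i,r_i)$ with disjoint doubles. By \eqref{hb}, the set $\{h>Ct\}$ is covered by $t$-heavy balls, and the double of a $t$-heavy ball of radius $r$ contains the ball $B(z_r,r/2)\subset\{h>ct\}$. With Vitali's lemma this gives $V(Ct)\lesssim N(t)\lesssim V(ct)$.

By \eqref{vit}, $S(t)\lesssim N(t)$. If $z\in\partial D$ lies in a $t$-heavy ball of radius $r$, then $B(z,2r)$ is $2^{-d-1}t$-heavy. Hence $N(t)\lesssim S(2^{-d-1}t)$.

It remains to prove that the non-increasing function $N$ satisfies $N(t)\lesssim N(2t)$. The boundary part of a $t$-heavy ball of radius $r$ is covered by $C\lambda^{1-d}$ balls of radius $\lambda r$ centred in it. One of them has mass at least
\[
c\lambda^{d-1}t\psi(r)\ge c'\lambda^{-2(1-\alpha_2)}t\psi(\lambda r).
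\]
For a fixed small $\lambda\le1/2$ this ball is $2t$-heavy, and its double lies in the double of the original ball. The claim follows.
\end{proof}

By Fubini's theorem, for every $A>0$,
\begin{equation}\label{energy}
\int W_\zeta\,d\zeta<\infty\quad\Longleftrightarrow\quad g^\sharp(AP\zeta)\in L^1(D,\delta\,dx).
\end{equation}

\begin{cor}\label{c:W}
Let $c>0$. The following are equivalent: (i) $\zeta$ satisfies \eqref{W}; (ii) $c\zeta$ satisfies \eqref{W}; (iii) $\zeta$ is an increasing limit of measures $\zeta_j$ with $g^\sharp(P\zeta_j)\in L^1(D,\delta\,dx)$.
\end{cor}
\begin{proof}
By \eqref{energy}, (iii) is invariant under multiplication of $\zeta$ by constants. So it suffices to compare (i) and (iii). If (i) holds, restrict $\zeta$ to $\{W_\zeta\le j\}$ and use $W_{\zeta_j}\le W_\zeta$ and \eqref{energy}. If (iii) holds, then $W_{2\zeta_j}<\infty$ $\zeta_j$-a.e. By the Besicovitch differentiation theorem, at $\zeta$-a.e. $z$ with $d\zeta_j/d\zeta>1/2$ we have $\zeta(B(z,r))\le2\zeta_j(B(z,r))$ for small $r$. Hence $W_\zeta(z)<\infty$ at these points. Let $j\to\infty$.
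\end{proof}

\subsection{Critical points}
Put $H_\ell(r)=r^\ell/\psi(r)$. This function decreases, and $-rH_\ell'(r)\asymp H_\ell(r)$ for $r\le1$. This follows from $\lambda\phi^{*\prime}(\lambda)\asymp\phi^*(\lambda)$, $\lambda\ge1$, for $\phi^*(\lambda)=\lambda/\phi(\lambda)$, see \cite[Section 2.1]{Bio}. Let $R_\ell$ be the inverse of $H_\ell$. The substitution $t=H_\ell(r)$ shows that
\begin{equation}\label{I2}
\text{\eqref{I} holds}\quad\Longleftrightarrow\quad\int^\infty\frac{g(t)}{t^2\Phi(R_\ell(t))}\,dt<\infty .
\end{equation}
If $\zeta(B(z,r))\lesssim r^\ell$ for all $z,r$, then $h\lesssim H_\ell(\delta)$ by \eqref{hb}, and $\rho_\zeta(z,t)\lesssim R_\ell(t)$ for large $t$. For $\nu>0$ define the critical region
\[
Z_\nu=\{x\in D:\ h(x)>1/\nu,\ \ \delta(x)|\nabla h(x)|<\nu h(x)\}.
\]

\begin{lem}\label{l:crit}
\begin{enumerate}
\item Let $\Sigma\subset\partial D$ be a compact $\ell$-dimensional $C^1$ submanifold without boundary, and let $\zeta=\HH^\ell|_\Sigma$. Then $Z_\nu=\emptyset$ for small $\nu$.
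\item For every $\zeta$ and small $\nu$ we have $\int_{Z_\nu}(h/H_0(\delta))^\gamma\,h\,\delta\,\Phi(\delta)\,dx<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Boundary points at a fixed distance from $x$ give a bounded contribution to $h(x)$ and $\delta|\nabla h(x)|$. So Lemma \ref{l:asym} yields
\begin{equation}\label{grad}
\delta(x)\nabla h(x)=\int P(x,y)\vv(x,y)\,\zeta(dy)+o(h(x))\qquad\text{as }h(x)\to\infty.
\end{equation}

(a) Let $z\in\Sigma$ be nearest to $x$, $R=|x-z|$ and $e=(x-z)/R$. Then $e\perp T_z\Sigma$, and $R\to0$ as $h(x)\to\infty$. We have $\int_{\R^\ell}k(\sqrt{R^2+|y|^2})dy=k_{d-\ell}(R)$. The part $|y-z|>AR$ of $\Sigma$ contributes $O(1/A)$ relative to this value, and the remaining part is asymptotically flat. Hence
\begin{gather*}
\int k(|x-y|)\zeta(dy)=(1+o(1))k_{d-\ell}(R),\\
\int\nabla_xk(|x-y|)\zeta(dy)=k_{d-\ell}'(R)e+o\big(k_{d-\ell}(R)/R\big).
\end{gather*}
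With $\nn=\nabla\delta(x)$ we have $\delta(x)/R=\nn\cdot e+O(R)$. Therefore
\[
\delta\nabla h/h=\nn-\kappa_{d-\ell}(R)(\nn\cdot e)e+o(1).
\]
Splitting $\nn$ into its parts parallel and orthogonal to $e$, we see that the main term has length at least $1\wedge(\kappa_{d-\ell}(R)-1)\ge c>0$.

(b) The last computation also gives $|\vv(x,z)|\ge c$ for small $|x-z|$. Write $\delta=\delta(x)$. By Lemma \ref{l:asym}, $\vv$ is bounded, and there are constants $A,\varepsilon>0$ with the following properties. First, $\vv(x,y)\cdot\nn\ge1/2$ if $|x-y|>A\delta$. Second, $|\vv(x,y)-\vv(x,z)|\le c/2$ if $|y-z|\le\varepsilon\delta$.

Let $x\in Z_\nu$ with $\nu$ small. Suppose that a fixed component of $\vv(x,\cdot)$ is bounded below by a positive constant on some set. By \eqref{grad}, the complement of this set then produces a fixed fraction of $h(x)$. Put
\[
M(x)=h(x)\psi(\delta),\qquad K(x,y)=\psi(\delta)P(x,y)\asymp\frac{k(|x-y|)}{k(\delta)}\le\Big(\frac{\delta}{|x-y|}\Big)^d .
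\]
We obtain, for every $z\in\partial D\cap B(x,A\delta)$,
\[
M(x)\lesssim\zeta(B(x,A\delta)),\qquad M(x)\lesssim\int_{|y-z|>\varepsilon\delta}K(x,y)\zeta(dy).
\]
For $y$ in the last integral, $|x-y|\asymp|y-z|$. Hence $M(x)\gtrsim K(x,y)m(z,y)$, where $m(z,y)=\zeta(B(z,|y-z|))$. Writing $M^\gamma=M^{\gamma-1}M$ we get
\[
M(x)^{1+\gamma}\lesssim\int_{|x-z|\le A\delta}\int_{|y-z|>\varepsilon\delta}\Big(\frac{\delta}{|y-z|}\Big)^{d\gamma}m(z,y)^{\gamma-1}\zeta(dy)\zeta(dz).
\]
The integrand in (b) equals $M^{1+\gamma}\delta^{-d}$. Integrating first in $x$, we bound its integral by a constant times
$\iint_{y\ne z}m(z,y)^{\gamma-1}\zeta(dy)\zeta(dz)\le\|\zeta\|^{1+\gamma}/\gamma$.
\end{proof}

\section{Minimizing solutions}\label{s:min}
\begin{defn}
A non-negative solution $u$ of \eqref{main} is \emph{minimizing} if
\begin{equation}\label{min}
\int g(u)\chi\le\frac12\int\chi L\chi+\int\big(F(u+\chi)-F(u)\big),\qquad0\le\chi\in C_c^\infty(D).
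\end{equation}
\end{defn}
This says that the energy cannot be lowered by increasing $u$. We construct such solutions by a variational form of the method of sub- and supersolutions; compare \cite[Theorem 5.9]{Bio} and \cite{Kl}. Fix bounded Lipschitz functions $0\le g_n\le g$ which converge to $g$ locally uniformly.

\begin{lem}\label{l:perron}
Let $u_j=P\zeta_j-G\mu_j\ge0$, $j\ge1$, where $\zeta_j\le\zeta$, $\mu_j\in\LL$ and $\mu_j\ge g(u_j)$; all of them may be zero. There are minimizing solutions $v_n$ for the data $(g_n,\zeta)$ such that, along a subsequence, $v_n\to u$ locally uniformly and
\[
\delta g_n(v_n)\,dx\to\delta g(u)\,dx+\beta\quad\text{weakly on }\overline D,
\]
where $\beta$ is a measure on $\partial D$. Moreover, $\beta\le\zeta-\zeta_j$ for all $j$, and $u$ is a minimizing solution for the data $(g,\zeta-\beta)$.
\end{lem}
\begin{proof}
Let $h=P\zeta$, add $u_0=0$ to the sequence, and put $a_n(x,t)=\min_{j\le n}g_n(t\vee u_j(x))$ for $t\in\R$. This function is bounded and continuous in $t$. The domain of $L^{1/2}$ is compactly embedded in $L^2(D)$, so the functional
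\[
\omega\mapsto\frac12\|L^{1/2}\omega\|_2^2-\int_D\int_0^{\omega(x)}a_n(x,h(x)-t)\,dt\,dx
\]
has a minimizer $\omega$. Then $v_n=h-\omega$ satisfies $v_n=h-Ga_n(\cdot,v_n)$.

For $j\le n$ let $f=a_n(\cdot,v_n)-\mu_j$, so that $u_j-v_n=Gf-P(\zeta-\zeta_j)$. On $\{u_j>v_n\}$ we have $f\le0$. Thus $Gf^+\le Gf^-+P(\zeta-\zeta_j)$ on $\{f>0\}$, and $u_j\le v_n$ by \eqref{cmp}. Hence $a_n(x,t)=g_n(t)$ for $t\ge v_n(x)$. So $v_n$ is a solution for $(g_n,\zeta)$, and the comparison of $\omega$ with $\omega-\chi$ gives \eqref{min} for $g_n$.

As $0\le v_n\le h$, the functions $g_n(v_n)$ are locally uniformly bounded. Since $Gg_n(v_n)\le h$ and $G\delta\asymp\delta$, also $\int\delta g_n(v_n)\lesssim\|\zeta\|$. By Lemma \ref{l:local} and \cite[Remark 2.17]{Bio}, the $v_n$ are locally equicontinuous. This gives the two limits. The continuity of $G(x,y)/\delta(y)$ up to the boundary yields $u=P(\zeta-\beta)-Gg(u)$, and \eqref{min} passes to the limit. Finally, $u\ge u_j$ implies $P(\beta+\zeta_j-\zeta)\le G\mu_j$, and \eqref{riesz} applies.
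\end{proof}

\begin{cor}\label{c:perron}
\begin{enumerate}
\item If $\zeta$ is good for $g$, and $\tilde g\le g$ satisfies (G), then there is a minimizing solution for $(\tilde g,\zeta)$.
\item If a finite measure is the supremum of countably many good measures, it is good.
\item If $\lim_{\varepsilon\to0}\sup_n\int_{\{\delta<\varepsilon\}}\delta g_n(v_n)=0$, then $\zeta$ is good.
\end{enumerate}
\end{cor}
\begin{proof}
In each case Lemma \ref{l:perron} gives $\beta=0$.
\end{proof}

In the next two lemmas $u$ is a non-negative solution, $\mu=g(u)$, and $x\in D$ is fixed. We write $\delta=\delta(x)$, $B=B_x$, $\eta=\eta_x$ and $w=u+G(\eta\mu)$. The first lemma is the counterpart of the optimal H\"older estimate in \cite{CRS,PSS}.

\begin{lem}\label{l:morrey}
Let $u$ be minimizing, and let $T>0$ satisfy $T\ge T(x)$, see \eqref{T}. Then
\begin{equation}\label{m1}
\mu(B)\lesssim\delta^d\sqrt{F(2T)\Phi(\delta)}.
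\end{equation}
If $F(2T)\le T^2\Phi(\delta)$, then also
\begin{equation}\label{m2}
\mu(3B)\lesssim\delta^d\sqrt{F(2T)\Phi(\delta)},\qquad\sup_{3B}G(\eta\mu)\lesssim\sqrt{F(2T)/\Phi(\delta)}.
\end{equation}
\end{lem}
\begin{proof}
Suppose that $F(2T)\le T^2\Phi(\delta)$. Let $y\in3B$, $r\le\delta/16$ and $0<t\le T$. In \eqref{min} take $t$ times a standard cut-off between $B(y,r)$ and $B(y,2r)$. By Lemma \ref{l:der}(c),
\[
\mu(B(y,r))\lesssim r^d\big(t\Phi(r)+F(2T)/t\big).
\]
The choice $t=\sqrt{F(2T)/\Phi(r)}\le T$ (or $t\to0$ if $F(2T)=0$) gives $\mu(B(y,r))\lesssim r^d\sqrt{F(2T)\Phi(r)}$. The first part of \eqref{m2} follows by covering. The second follows from \eqref{kern} by summing over dyadic $r$, since $\sum_{j\ge0}\Phi(2^{-j}\delta)^{-1/2}\lesssim\Phi(\delta)^{-1/2}$.

If $F(2T)>T^2\Phi(\delta)$, then $\mu(B)\lesssim\delta^d\Phi(\delta)G(\eta\mu)(x)\le\delta^d\Phi(\delta)T$, so \eqref{m1} holds again.
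\end{proof}

\begin{lem}[Local Pohozaev inequality]\label{l:poh}
Let $g$ be locally Lipschitz. For every smooth vector field $X$ supported in $B$,
\begin{equation}\label{poh}
\Big|\int F(u)\dv X+\int\mu\,X\cdot\nabla w\Big|\lesssim\|\nabla X\|_\infty\,\mu(3B)\sup_{3B}G(\eta\mu).
\end{equation}
\end{lem}
\begin{proof}
\textit{Step 1: $u$ is locally Lipschitz.} Fix $x_0\in D$, and let $\Lambda_0$ be a Lipschitz constant of $g$ on $[0,\sup_{B_{x_0}}u]$. Choose $r<\delta(x_0)/64$ so small that $\Lambda_0G\1_{B(x_0,3r)}\le1/2$. For $|e|\le r$ and $r\le a\le2r$ put $m(a)=\sup_{B(x_0,a)}|u(\cdot+e)-u|$. We claim that
\begin{equation}\label{iter}
m(a)\le\tfrac12m(b)+C|e|/(b-a),\qquad r\le a<b\le2r.
\end{equation}
This is trivial if $|e|>(b-a)/4$. Otherwise take a cut-off $\chi$ between $B(x_0,\frac{a+b}2)$ and $B(x_0,b)$ with $|\nabla\chi|\lesssim1/(b-a)$. By Lemma \ref{l:der}(a), the gradient of $P\zeta-G((1-\chi)\mu)$ is at most $C/(b-a)$ on $B(x_0,a+|e|)$. For $f=\chi\mu$,
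\begin{align*}
Gf(\xi+e)-Gf(\xi)={}&\int\big(G(\xi+e,y+e)-G(\xi,y)\big)f(y+e)\,dy\\
&+\int G(\xi,y)\big(f(y+e)-f(y)\big)dy .
\end{align*}
The first integral is $O(|e|)$ by Lemma \ref{l:der}(b). In the second, $|f(y+e)-f(y)|\le\Lambda_0m(b)+C|e|/(b-a)$, and the integrand vanishes off $B(x_0,3r)$. This proves \eqref{iter}. Iterating it along the radii $r(2-(2/3)^j)$ gives $m(r)\le C|e|$.

\textit{Step 2: the commutator.} Let $f=\eta\mu$. By Step 1,
\[
\int F(u)\dv X=-\int\mu X\cdot\nabla w+\int fX\cdot\nabla Gf .
\]
After an integration by parts we see that the last integral is the limit of the same integral with $G_\varepsilon$ in place of $G$. By symmetry the latter equals
\[
\frac12\iint\big(X(\xi)\cdot\nabla_\xi+X(y)\cdot\nabla_y\big)G_\varepsilon(\xi,y)\,f(\xi)f(y)\,d\xi\,dy .
\]
For $\xi,y\in3B$, Lemma \ref{l:der} bounds the kernel by
\[
|X(\xi)-X(y)||\nabla_\xi G_\varepsilon|+|X(y)||(\nabla_\xi+\nabla_y)G_\varepsilon|\lesssim\|\nabla X\|_\infty G(\xi,y).
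\]
This gives \eqref{poh}.
\end{proof}

\section{Semilinear Dirichlet problem}\label{s:main}
Recall that (WSC) and (G) are in force.

\subsection{Necessary condition}
\begin{thm}\label{t:nec}
Every good measure satisfies \eqref{W}.
\end{thm}
\begin{proof}
Choose a locally Lipschitz $0\le\tilde g\le g$ with $\int_0^\infty(g-\tilde g)\le1$. Replacing $g$ by $\tilde g$ changes $W_\zeta$ by a bounded function. By Corollary \ref{c:perron}(a) we may thus assume that $g$ is locally Lipschitz. Let $\zeta\ne0$, let $u$ be a solution, $h=P\zeta$ and $\mu=g(u)$.

\textit{Step 1: an estimate for the primitive.} We prove that
\begin{equation}\label{key}
\int_{\{\delta<r_0/2\}}\frac{F(u)}h\,\delta\,dx<\infty .
\end{equation}
Fix a smooth cut-off $\chi$ between $B(0,1/32)$ and $B(0,1/16)$. For $z\in\partial D$ and $r\le r_0$ put
\[
\chi_{z,r}(y)=r^{-d}\chi\Big(\frac{y-z}r-\nn(z)\Big),\qquad a(z,r)=\int F(u)\chi_{z,r},\qquad\bar\mu(x)=\frac{\mu(3B_x)}{\delta(x)^{d}}.
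\]
Then $r\partial_r\chi_{z,r}=-\dv X$ for $X(y)=(y-z)\chi_{z,r}(y)$, and $\|\nabla X\|_\infty\lesssim r^{-d}$. Apply \eqref{poh} at $x=z_r$. We have $G\mu\le h$, and $|\nabla w|\lesssim h(z_r)/r$ by Lemma \ref{l:local} and \eqref{Ah}. Hence $|r\partial_ra(z,r)|\lesssim h(z_r)\bar\mu(z_r)$, and
\[
a(z,t)\lesssim1+\int_t^{r_0}h(z_r)\bar\mu(z_r)\frac{dr}r .
\]
By \eqref{kern},
\begin{equation}\label{normal}
h(z_r)\asymp r\int k(r+|y-z|)\,\zeta(dy).
\end{equation}
So $t/h(z_t)\lesssim r/h(z_r)\lesssim1$ for $t\le r\le r_0$, and Fubini's theorem gives
\[
\int_0^{r_0}\frac{a(z,t)}{h(z_t)}\,t\,dt\lesssim1+\int_0^{r_0}\bar\mu(z_r)\,r\,dr .
\]
Integrate over $z\in\partial D$. Since $\int\delta\bar\mu\lesssim\int\delta\mu<\infty$, we get \eqref{key}.

\textit{Step 2: $u$ is close to $h$ near $\zeta$-a.e. point.} By \eqref{kern}, considering $|y-z|\ge3r$ and $|y-z|<3r$ separately,
\[
r^{-d}\int_{B(z_r,r/2)}G(x,y)\,dx\lesssim r\,\delta(y)k(r+|y-z|).
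\]
The measure $\delta\mu\,dx$ is singular with respect to $\zeta$. By the Besicovitch theorem, for $\zeta$-a.e. $z$,
\begin{equation}\label{besi}
\int_{B(z,r)}\delta\mu=o\big(\zeta(B(z,r))\big)\ \text{ as }r\to0,\qquad\liminf_{r\to0}\frac{\zeta(B(z,r))}{r^{d-1}}>0 .
\end{equation}
At such $z$ the integral in \eqref{normal} tends to infinity as $r\to0$. As $k$ decreases, the layer cake formula gives
\[
\int k(r+|y-z|)\delta(y)\mu(y)dy=o\Big(\int k(r+|y-z|)\zeta(dy)\Big).
\]
So the average of $G\mu$ over $B(z_r,r/2)$ is $o(h(z_r))$. Let $K_j$ be the set of $z$ such that, for all $r\le r_0\wedge1/j$, we have $u\ge h/2$ on at least half of $B(z_r,r/2)$. The sets $K_j$ increase to a set of full $\zeta$-measure.

\textit{Step 3: conclusion.} Fix $j$, let $t$ be large, and take the balls from \eqref{vit} for $K=K_j$ and $\theta=0$. By \eqref{hb} and the maximality of $r_i$, we have $h\asymp t$ on the disjoint balls $B((z_i)_{r_i},r_i/2)$. So there is $c>0$ such that
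\[
\int_{\{u>ct,\ \delta<r_0/2\}}\frac\delta h\,dx\gtrsim\frac1t\sum_ir_i^{d+1}\gtrsim\frac1{t^2}\int_{K_j}\frac{\zeta(dz)}{\Phi(\rho_\zeta(z,t))}.
\]
Multiply by $g(ct)$ and integrate over large $t$. The left-hand side is finite by \eqref{key}. Since $\rho_\zeta(z,t)=\rho_{c\zeta}(z,ct)$, we get $W_{c\zeta}<\infty$ $\zeta$-a.e. on $K_j$. Let $j\to\infty$ and use Corollary \ref{c:W}.
\end{proof}

\subsection{Sufficient conditions}
\begin{thm}\label{t:suf}
\begin{enumerate}
\item Suppose that $g(t)\le C(1+g^\sharp(Ct))$ for some $C$ and all $t\ge0$. Then $\zeta$ is good if and only if \eqref{W} holds.
\item For every $g$, the measure $\zeta$ is good if
\[
\int_1^\infty\Big(\frac{F(t)}{t^2\Phi(\rho_\zeta(z,t))}\Big)^{1/2}\frac{dt}t<\infty\qquad\text{for $\zeta$-a.e. }z.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) Necessity is Theorem \ref{t:nec}. Assume \eqref{W}. By Corollary \ref{c:W} and Corollary \ref{c:perron}(b) we may suppose that $g^\sharp(P\zeta)\in L^1(D,\delta\,dx)$. By \eqref{energy}, \cite[Theorem 5.10]{Bio} applies with $\Lambda(t)=C(1+g^\sharp(Ct))$.

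(b) Restricting $\zeta$ and using Corollary \ref{c:perron}(b), we may suppose that the integral is bounded $\zeta$-a.e. Let $h=P\zeta$, let $v_n$ be as in Lemma \ref{l:perron}, and put $\mu_n=g_n(v_n)$. By \eqref{T} and \eqref{m1},
\[
\delta(x)^{1-d}\mu_n(B_x)\lesssim\delta\sqrt{F(2C_1h)\Phi(\delta)}\lesssim\delta\sqrt{\Phi(\delta)}\Big(1+\int_1^{1\vee4C_1h}\sqrt{F(t)}\,\frac{dt}t\Big).
\]
The right-hand side is integrable over $D$, by Lemma \ref{l:level} with $\theta=1/2$. For fixed $\lambda\le1/16$, Fubini's theorem gives
\begin{equation}\label{avg}
\int_{\{\delta<\varepsilon\}}\delta\mu_n\lesssim\int_{\{\delta<2\varepsilon\}}\delta(x)^{1-d}\mu_n\big(B(x,\lambda\delta(x))\big)\,dx .
\end{equation}
Hence Corollary \ref{c:perron}(c) applies.
\end{proof}

Away from the critical region, the Pohozaev inequality removes the square root in (b). This is the content of the next proposition.

\begin{prop}\label{p:suf}
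Assume \eqref{I}. Let $\zeta_0\neq0$ satisfy $\zeta_0(B(z,r))\lesssim r^\ell$, and let $h=P\zeta_0$. Suppose that, for some $\nu>0$, the critical region of $h$ satisfies
\begin{equation}\label{Z}
\int_{Z_\nu}\big(h/H_\ell(\delta)\big)^\gamma\,h\,\delta\,\Phi(\delta)\,dx<\infty .
\end{equation}
Then every $\zeta\ll\zeta_0$ is good.
\end{prop}
\begin{proof}
The hypotheses persist, with another $\nu$, if $\zeta_0$ is multiplied by a constant. By Corollary \ref{c:perron}(b) we may therefore assume that $\zeta\le\zeta_0$. Let $u=v_n$ be as in Lemma \ref{l:perron}, let $\mu=g_n(u)$, and let $F_n\le F$ be the primitive of $g_n$. Take $T=T(x)$ from \eqref{T}, and $\bar\tau$, $E_\vartheta$ from Lemma \ref{l:HS}. Then $T\asymp\bar\tau h$ and $T\le C_1h\lesssim H_\ell(\delta)$. All constants below are independent of $n$.

\textit{Step 1: regular points.} We claim that there are $\lambda,\vartheta>0$, depending on $\nu$, such that
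\begin{equation}\label{reg}
\mu(B(x,\lambda\delta))\lesssim\delta^d\,F(2T)/T\qquad\text{if }T>C_1/\nu,\quad x\notin Z_\nu\cup E_\vartheta .
\end{equation}
If $F_n(2T)>T^2\Phi(\delta)$, this follows from \eqref{m1}. Otherwise \eqref{m2} is available. Let $e=\nabla h(x)/|\nabla h(x)|$. Since $|\nabla^2h|\lesssim h/\delta^2$, for small $\lambda$ we have $e\cdot\nabla h\ge\nu h(x)/(2\delta)$ on $B(x,2\lambda\delta)\subset B_x$. Lemma \ref{l:local}, applied to $u-\bar\tau(x)h$, gives
\[
|\nabla w_x-\bar\tau(x)\nabla h|\lesssim\vartheta T/\delta\quad\text{on }B_x.
\]
For small $\vartheta$ it follows that $e\cdot\nabla w_x\gtrsim T/\delta$ on $B(x,2\lambda\delta)$. Use \eqref{poh} with $X=\delta(x)\chi e$, where $\chi$ is a cut-off between $B(x,\lambda\delta)$ and $B(x,2\lambda\delta)$. By \eqref{T} and \eqref{m2},
\[
T\mu(B(x,\lambda\delta))\lesssim\delta^dF_n(T)+\mu(3B_x)\sup_{3B_x}G(\eta_x\mu)\lesssim\delta^dF(2T),
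\]
which is \eqref{reg}.

We have $F(2T)/T\lesssim1+g^\sharp(2C_1h)$ at these points. By \eqref{I2}, $W_{\zeta_0}$ is bounded, so this majorant belongs to $L^1(D,\delta\,dx)$ by \eqref{energy}.

\textit{Step 2: the remaining points.} The weight in \eqref{I2} decreases to zero. By dominated convergence and doubling, $F(2t)=o\big(t^2\Phi(R_\ell(t))\big)$ as $t\to\infty$. If $T$ is large, then $R=R_\ell(T)\gtrsim\delta$, and
\[
\frac{\Phi(R)}{\Phi(\delta)}\lesssim\Big(\frac\delta R\Big)^{2\alpha_1}\lesssim\Big(\frac{H_\ell(R)}{H_\ell(\delta)}\Big)^{2\gamma}.
\]
Thus \eqref{m1} gives, at all points where $T>T_1$,
\[
\delta^{-d}\mu(B_x)\le\omega(T_1)\,T\,\Phi(\delta)\big(T/H_\ell(\delta)\big)^\gamma,\qquad\text{where }\omega(T_1)\to0\text{ as }T_1\to\infty.
\]
The function $T\,(T/H_\ell(\delta))^\gamma$ is bounded by multiples of both $h\,(h/H_\ell(\delta))^\gamma$ and $h\,\bar\tau^{1+\gamma}$. By \eqref{Z} and Lemma \ref{l:HS},
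\[
\int_{(Z_\nu\cup E_\vartheta)\cap\{T>T_1\}}\delta(x)^{1-d}\mu(B_x)\,dx\lesssim\omega(T_1).
\]

\textit{Step 3: conclusion.} If $T(x)\le T_1$, then $\mu\le\max_{[0,T_1]}g$ on $B_x$. Inserting the three estimates in \eqref{avg}, we obtain for large $T_1$
\[
\limsup_{\varepsilon\to0}\,\sup_n\int_{\{\delta<\varepsilon\}}\delta g_n(v_n)\lesssim\omega(T_1).
\]
Let $T_1\to\infty$ and apply Corollary \ref{c:perron}(c).
\end{proof}

We say that $\zeta$ is \emph{$\ell$-flat} if $\zeta\ll\HH^\ell|_\Sigma$ for some $\Sigma$ as in Lemma \ref{l:crit}(a). We say that $\zeta$ is \emph{rectifiable} if it is a countable sum of such measures, with $\ell$ allowed to vary. Integrable functions and purely atomic measures are examples.

\begin{thm}\label{t:exact}
Let $g$ be any function satisfying (G).
\begin{enumerate}
\item A non-zero $\ell$-flat measure is good if and only if \eqref{I} holds.
\item A rectifiable measure is good if and only if it satisfies \eqref{W}.
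\item If {\rm(I$_{d-1}$)} holds, every non-negative $\zeta\in L^1(\partial D)$ is good. Otherwise no non-zero measure is good.
\item If {\rm(I$_0$)} holds, every measure is good. Otherwise no measure with an atom is good.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\zeta$ satisfies \eqref{W}, and that $\liminf_{r\to0}r^{-\ell}\zeta(B(z,r))>0$ on a set of positive $\zeta$-measure. At such $z$ we have $\rho_\zeta(z,t)\gtrsim R_\ell(t)$ for large $t$, so \eqref{I} holds by \eqref{I2}. This applies to non-zero $\ell$-flat measures, to measures with an atom for $\ell=0$, and by \eqref{besi} to all non-zero measures for $\ell=d-1$. Together with Theorem \ref{t:nec}, it proves all the necessity statements.

Sufficiency in (a) and (c) follows from Proposition \ref{p:suf} and Lemma \ref{l:crit}(a), with $\zeta_0=\HH^\ell|_\Sigma$. Sufficiency in (d) follows from Proposition \ref{p:suf} and Lemma \ref{l:crit}(b), with $\zeta_0=\zeta$ and $\ell=0$.

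For (b), let $\zeta=\sum\zeta_j$ satisfy \eqref{W}, where $\zeta_j\ne0$ is $\ell_j$-flat. Each $\zeta_j$ satisfies \eqref{W}, so (I$_{\ell_j}$) holds. The restriction of $\zeta$ to $\{d\zeta_j/d\zeta>0\}$ is $\ell_j$-flat, hence good. The supremum of these restrictions is $\zeta$, and Corollary \ref{c:perron}(b) applies.
\end{proof}

\begin{rem}
For the spectral fractional Laplacian, $\phi(\lambda)=\lambda^s$, condition \eqref{I} reads
\[
\int_1^\infty g(t)\,t^{-1-p_\ell}\,dt<\infty,\qquad p_\ell=\frac{d+1-\ell}{d+1-\ell-2s},
\]
and $p_{d-1}=1/(1-s)$. Let $g(t)=t^p\sin^2t$ with $p\ge1/(1-s)$. Then no non-zero measure is good. Unlike in \cite[Remark 5.13]{Bio}, no pointwise boundary condition is needed for this.

Next let $\int_n^{n+1}g\asymp n^p$ and $\max_{[n,n+1]}g\ge e^n$. No non-decreasing majorant $\Lambda$ of $g$ has $\Lambda(P\zeta)\in L^1(D,\delta\,dx)$ for any $\zeta\ne0$. Nevertheless, all integrable data are good if $p<1/(1-s)$, and all measures are good if $p<(d+1)/(d+1-2s)$.
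\end{rem}

\begin{rem}
Let $f(x,t)\le0$ be as in \cite[Theorem 5.10]{Bio}. The proof of Lemma \ref{l:perron} also works with $(-f)\wedge n$ in place of $g_n$. Hence our existence results hold for $Lu=f(x,u)$ if $-f(x,t)\le g(t)$ for $t\ge0$, and our non-existence results hold if $-f(x,t)\ge g(t)$ for $t\ge0$. In particular, the characterizations hold when $-f(x,t)\asymp g(t)$. We do not treat unbounded weights.
\end{rem}

\subsection{The test is not sufficient in general}
\begin{thm}\label{t:counter}
Let $d=2$ and $\phi(\lambda)=\lambda^s$, $s\in(0,1)$. In every bounded $C^{1,1}$ domain there are a locally Lipschitz $g$ satisfying (G) and a probability measure $\zeta$ on $\partial D$ such that $W_\zeta$ is bounded on $\supp\zeta$, but $\zeta$ is not good.
\end{thm}
The measure lives on a Cantor set. Each splitting of a point into two creates a saddle of $P\zeta$, and we put a spike of $g$ at the level where a solution would have this saddle.

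\begin{proof}
\textit{Step 1: the saddle.} Here $k(r)=c_0r^{-b}$ with $b=4-2s$. The function
\[
h_*(\xi)=\xi_2\big(|\xi-e_1|^{-b}+|\xi+e_1|^{-b}\big)
\]
has a critical point at $\xi_*=(0,(b-1)^{-1/2})$. A direct computation shows that there $\partial_{11}h_*>0>\partial_{22}h_*$ and $\partial_{12}h_*=0$. Let $a_*=h_*(\xi_*)$. The level set $\{h_*=a_*\}$ contains two curves through $\xi_*$, and $1/|\nabla h_*|$ is not integrable along them. So for each $K\in\{2,4,8,\dots\}$ there is a smooth $0\le\chi\le1$, compactly supported in a small punctured neighbourhood of $\xi_*$ within $B(\xi_*,|\xi_*|/40)$, such that $Y=\chi\nabla h_*/|\nabla h_*|^2$ satisfies
\begin{equation}\label{Y}
0\le Y\cdot\nabla h_*\le1,\qquad-\int_{\{h_*>a_*\}}\dv Y=\int_{\{h_*=a_*\}}\frac{\chi}{|\nabla h_*|}\,d\HH^1\ge K^2 .
\end{equation}

\textit{Step 2: the construction.} Divide the non-negative integers into consecutive blocks, one for each $K$. The block of $K$ is $\{n_0,\dots,n_0+N-1\}$, where $N=N(K)$ is large and will be fixed in Step 3. For $n$ in this block let $c_n=\frac12+\frac{n-n_0}{2N}$.

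We define points $z_I\in\partial D$, indexed by binary words $I$ of length $n$, and balls $U_I=B(z_I,\varrho_n)$. Start with any $z_\emptyset$ and a small $\varrho_0$. Given generation $n$, let $z_{I0},z_{I1}\in\partial D$ lie at distance $r_n$ from $z_I$, one on each side. Near $z_I$ use the coordinates $x=z_I+r_n(\xi_1\mathbf t+\xi_2\nn)$, where $\mathbf t,\nn$ are the unit tangent and normal at $z_I$. Let $x_I$ correspond to $\xi_*$, and put
\[
m_n=c_0c_n2^{-n-1}r_n^{1-b},\qquad t_n=a_*m_n,\qquad A_n=\frac{m_n^2r_n^{-2s}}{KN}.
\]
Choose $r_n<\varrho_n/100$ so small that
\[
r_n\varrho_n^{-b}\le m_n/N,\qquad t_n>1\vee(\varrho_n/2)^{1-b},\qquad t_n\ge2^{n+2}t_{n-1},\qquad A_n\ge\sum_{j<n}A_j,
\]
and, using Lemma \ref{l:asym},
\begin{equation}\label{ch1}
\big|c_n2^{-n-1}\big(P(x,z_{I0})+P(x,z_{I1})\big)-m_nh_*(\xi)\big|\le m_n/N,\qquad x\in B_{x_I}.
\end{equation}
Then choose $\varrho_{n+1}<r_n/100$ so small that, with the quotient extended to $\partial D$,
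\begin{equation}\label{ch2}
\big|G(x,y)/\delta(y)-P(x,z_{Ii})\big|\le m_n/N,\qquad x\in B_{x_I},\ y\in U_{Ii}\cap\overline D .
\end{equation}
Let $\zeta$ be the probability measure with $\zeta(U_I)=2^{-n}$ for all $I$. Let $g$ be the sum over $n$ of non-negative Lipschitz bumps, the $n$-th one being supported in $[t_n,(1+1/N)t_n]$ and having integral $A_n$.

Let $z\in U_I\cap\supp\zeta$. Since $\psi(r)=r^{b-1}$, a $t_n$-heavy ball centred at $z$ has radius less than $\varrho_n/2$. So it lies in $U_I$, and its radius is at most $Cr_n$. Therefore
\[
W_\zeta(z)\lesssim\sum_nA_nt_n^{-2}r_n^{2s}\lesssim\sum_K\frac1K<\infty.
\]

\textit{Step 3: the loss in one generation.} Suppose that $\zeta$ is good. Let $u$ be a minimizing solution, given by Corollary \ref{c:perron}(a), and let $\mu=g(u)$. Recall that $\int\delta\mu\lesssim1$. For $I$ of length $n$ put
\[
e_I=1-2^n\int_{U_I\cap D}\delta\mu\le1,\qquad\lambda_I=\tfrac12(e_{I0}+e_{I1})-e_I=2^n\int_{D\cap U_I\setminus(U_{I0}\cup U_{I1})}\delta\mu\ge0 .
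\]
We claim that, for all large $K$ and all $n$ in the block of $K$,
\begin{equation}\label{claim}
e_{I0},e_{I1}\le c_n+\tfrac1{2N}\quad\Longrightarrow\quad e_I\le c_n .
\end{equation}
If this fails, then $\lambda_I\le\frac1{2N}$ and $|e_{Ii}-c_n|\le\frac1{2N}$ for $i=0,1$. Write $B=B_{x_I}$, $\eta=\eta_{x_I}$ and $w=P\zeta-G((1-\eta)\mu)$. The constants below depend only on $s$ and $D$.

On $B$, the sets $U_{Ii}$ contribute $2^{-n-1}e_{Ii}P(\cdot,z_{Ii})+O(m_n/N)$ to $w$, by \eqref{ch2}. By \eqref{kern}, the rest of $U_I$ contributes $O(\lambda_Im_n)$, and the complement of $U_I$ contributes $O(r_n\varrho_n^{-b})$. With \eqref{ch1} we get $|w-m_nh_*|\lesssim m_n/N$ on $B$, where $h_*$ is read in the coordinates $\xi$. In the same way $P\zeta(x_I)\lesssim m_n$, so $|\nabla^2w|\lesssim m_n/r_n^2$ on $B$ by Lemma \ref{l:der}(a). By interpolation,
\begin{equation}\label{c1}
r_n|\nabla(w-m_nh_*)|\lesssim m_nN^{-1/2}\quad\text{on }\tfrac12B .
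\end{equation}
Apply Lemma \ref{l:morrey} with $T=Cm_n$. For large $n$ we have $2T<t_{n+1}$, so $F(2T)\le2A_n$. Hence \eqref{m2} gives
\begin{equation}\label{c2}
\sup_{3B}G(\eta\mu)\lesssim m_nN^{-1/2},\qquad\sup_B|u-m_nh_*|\lesssim m_nN^{-1/2}.
\end{equation}
Thus on $B$ the function $F(u)-F(t_n)$ takes values in $[0,A_n]$. It equals $A_n\1_{\{h_*>a_*\}}$ outside the set $\{|h_*-a_*|\le CN^{-1/2}\}$, whose area in the variable $\xi$ tends to zero as $N\to\infty$.

Now use \eqref{poh} with $X=r_n(Y_1\mathbf t+Y_2\nn)$. By \eqref{Y}, \eqref{c1} and \eqref{c2},
\[
(K^2-\varepsilon_N)A_nr_n^2\le-\int F(u)\dv X\le(1+\varepsilon_N)\,m_n\,\mu(3B),
\]
where $\varepsilon_N\to0$ as $N\to\infty$ and depends only on $N$, $Y$, $s$ and $D$. We fix $N(K)\ge K$ so that $\varepsilon_N\le1$. The ball $3B$ lies in $U_I\setminus(U_{I0}\cup U_{I1})$, so
\[
\mu(3B)\lesssim2^{-n}\lambda_I/r_n\lesssim m_nr_n^{2-2s}/N .
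\]
Inserting the value of $A_n$, we get $K\lesssim1$. This proves \eqref{claim} for large $K$.

\textit{Step 4: conclusion.} Fix a large $K$. We have $e_I\le1$ in generation $n_0+N$. By \eqref{claim} and downward induction, $e_I\le1/2$ in generation $n_0$. Summing over $I$ gives $\int_{\{\delta\le\varrho_{n_0}\}}\delta\mu\ge1/2$. As $\varrho_{n_0}\to0$ when $K\to\infty$, this contradicts $\mu\in\LL$.
\end{proof}

\begin{rem}
Replace the $n$-th bump by a tent function on $[t_n,2t_n]$ with the same integral. The new absorption satisfies the hypothesis of Theorem \ref{t:suf}(a), and $\zeta$ still satisfies \eqref{W}. So $\zeta$ is good for it. The new primitive $\tilde F$ satisfies $F(t/2)\le\tilde F(t)\le F(2t)$. Hence no criterion which is insensitive to such changes of the primitive can characterize the good measures for all continuous $g$.
\end{rem}

\appendix
\section{Appendix}
We use the bound $p_D\lesssim\bar p_c$, valid for some $c>0$ and all $t>0$ \cite[Section 2.2]{Bio}, where
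\[
\bar p_c(t,x,y)=\Big(\frac{\delta(x)\delta(y)}t\wedge1\Big)t^{-d/2}e^{-c|x-y|^2/t}.
\]
The Gauss kernel is denoted by $p$.

\begin{proof}[\textbf{Proof of Lemma \ref{l:der}}]
(a) Interior estimates for the heat equation, applied in each variable, give
\[
|\nabla_x^i\nabla_y^jp_D|\lesssim(\delta(x)\wedge\sqrt t)^{-i}(\delta(y)\wedge\sqrt t)^{-j}\bar p_{c'} .
\]
After decreasing $c'$ we may replace $\sqrt t$ by $|x-y|$ in the first two factors. For every $c'>0$ we have $\int\bar p_{c'}\uu\,dt\lesssim G$ and $\int\bar p_{c'}\mm\,dt\lesssim J$. Indeed, over bounded $t$ this is the computation of \cite[Lemma A.1, Remark 2.5]{Bio}, and large $t$ contribute $O(\delta(x)\delta(y))$. This proves the bounds for $G$ and $J$. For $P$, divide by $\delta(y)$ and let $y\to z$.

(b) Let $\delta=\delta(x)$. We have $(\nabla_x+\nabla_y)p=0$. By Hunt's formula, $0\le p-p_D\lesssim\delta^{-d}$ near $(x,y)$, and this difference is caloric in each variable when extended by zero to $t\le0$. So $|(\nabla_x+\nabla_y)p_D|\lesssim\delta^{-d-1}$ for $t\le\delta^2$. For $t\ge\delta^2$ it is at most $C\delta t^{-d/2-1}$, by (a). Now integrate, using $\int_0^{\delta^2}\uu\lesssim1/\Phi(\delta)$ and $\uu(t)\le\uu(\delta^2)$ for $t\ge\delta^2$. In (a) and (b) we integrated absolute values, so the bounds hold for $G_\varepsilon$ as well.

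(c) Let $P_t^D$ be the Dirichlet heat semigroup. Split $q$ by a cut-off at scale $r$ around $y$. Dynkin's formula for the near part and the Gaussian bound for the far part give
\[
|q(y)-P_t^Dq(y)|\lesssim(1\wedge t/r^2)\Big(\|q\|_\infty+r^2\sup_{B(y,r)}|\nabla^2q|\Big).
\]
It remains to use $Lq=\int(q-P_t^Dq)\,\mm\,dt$ and $\int(1\wedge t/r^2)\,\mm\,dt\asymp\Phi(r)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:asym}}]
The upper bounds for the derivatives of $k_m$ follow by differentiating the Gaussian factor. With $\omega(t)=t^{-1}(4\pi t)^{-m/2}e^{-1/4t}$ we have $r^mk_m(r)=\int\omega(t)\uu(r^2t)dt\asymp\uu(r^2)$. By (WSC) there is $A>1$ with $\uu(Ar^2)\le\uu(r^2)/2$ for small $r$. As $\uu'\le0$,
\[
-r\frac d{dr}\big(r^mk_m(r)\big)\gtrsim\int_1^Ar^2|\uu'(r^2t)|\,dt\ge\uu(r^2)/2 .
\]
This gives $\kappa_m\ge m+c$.

Let $\Pi_t(x,z)=\lim_{y\to z}p_D(t,x,y)/\delta(y)$, so that $P=\int\Pi_t\,\uu\,dt$. We claim that, for fixed $M$,
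\begin{equation}\label{Pi}
\Pi_t(x,z)=(1+o(1))\frac{\delta(x)}t\,p(t,x,z)\qquad\text{as }t\to0,\text{ uniformly for }|x-z|\le M\sqrt t .
\end{equation}
Take $t_n\to0$ and $z_n\in\partial D$, and rescale $D$ around $z_n$ by $1/\sqrt{t_n}$. After rotations, the rescaled domains $D_n$ converge locally in $C^1$ to a half-space, with bounded $C^{1,1}$ character. Let $\delta_n$ be the distance to $\partial D_n$. By the interior and exterior ball conditions, $p_{D_n}(1,x,y)\to p(1,x,y)(1-e^{-x_dy_d})$ at interior points.

The function $p_{D_n}(t,x,y)/\delta_n(y)$ is caloric in $(t,x)$ and vanishes on the lateral boundary. It is locally uniformly bounded for $t\ge1/2$. By the boundary $C^{1,\alpha}$ estimate \cite[Chapter IV]{Li}, the quotients $p_{D_n}(1,x,y)/(\delta_n(x)\delta_n(y))$ are locally equicontinuous in $x$ up to the boundary. By symmetry the same holds in $y$. So they converge locally uniformly up to the boundary, and \eqref{Pi} follows.

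Let $R=|x-z|$. Both $\Pi_t$ and $\delta(x)p/t$ are at most $C\delta(x)t^{-d/2-1}e^{-cR^2/t}$. Also $\uu(t)\lesssim(1\vee R^2/t)\uu(R^2)$. So the range $t\notin[R^2/M,MR^2]$ contributes an arbitrarily small multiple of $\delta(x)k(R)$ when $M$ is large. Integrating \eqref{Pi} over the remaining range, we obtain the asymptotics of $P$.

Finally, on $B_x$ the difference $P(\cdot,z)-\delta\,k(|\cdot-z|)$ is $o(P(x,z))$, and its second derivatives are $O(P(x,z)/\delta(x)^2)$. By interpolation its gradient at $x$ is $o(P(x,z)/\delta(x))$, which is the last claim.
\end{proof}

\end{document}
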